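\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Th}{\mathbb T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\X}{\bm X}
\newcommand{\x}{\bm x}
\newcommand{\bt}{{\bm t}}
\newcommand{\bs}{{\bm s}}
\newcommand{\binf}{{\bm\infty}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}{Remark}

\title{Invariant min-id processes: Characterization, Kronecker factors and infinitely divisible hazards}
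\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\"uck, Mai and Scherer proved that an exchangeable sequence of random variables is minimum infinitely divisible (min-id) exactly when its conditional cumulative hazard is an infinitely divisible process. We determine the form that this theorem takes under an arbitrary group of symmetries. For every group $G$ permuting a countable index set, we give a bijection between $G$-invariant min-id processes and a class of infinitely divisible hazard fields, and we compute drift and L\'evy measure from the exponent measure. The hazard has to be conditioned on the Kronecker factor. This choice is optimal: if a $\sigma$-algebra contains the invariant events and its conditional hazard has a convolution root of a single order $n\geq2$, then it contains the Kronecker factor. Hence the hazard given the invariant events is infinitely divisible if and only if every almost periodic event is invariant, and otherwise it has no root at all. The results cover exchangeable sequences of random vectors, exchangeable arrays of every order, and stationary sequences and fields.
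\end{abstract}

\section{Introduction}

This article connects the latent structure of minimum infinitely divisible (min-id) processes with the theory of almost periodic functions. Its starting point is the main theorem of Br\"uck, Mai and Scherer \cite[Theorems 3.1 and 3.5]{BMS}. They show that the relation
\begin{equation}\label{eq:BMS}
\pp(X_1>t_1,\ldots,X_d>t_d\mid H)=\exp(-H_{t_1}-\cdots-H_{t_d})
\end{equation}
is a bijection between the laws of exchangeable min-id sequences and the laws of non-negative, non-decreasing, infinitely divisible (id) c\`adl\`ag processes $H$, called extended chronometers. They also split the exponent measure of the sequence into a drift part and a mixture of product measures.

The same question can be asked for any symmetry. Let $\X=(X_i)_{i\in T}$ be invariant in law under a group $G$ of permutations of $T$. For a $\sigma$-algebra $\cF$, consider the conditional hazard
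\begin{equation}\label{eq:hazard}
H^{\cF}(\bt):=-\log\pp(\X>\bt\mid\cF),
\end{equation}
viewed as a process indexed by finitely supported thresholds $\bt$. In \eqref{eq:BMS}, one conditions on the $\sigma$-algebra $\cI$ of invariant events. In general this does not give an id process. For instance, let $X_{2j}=Z_0$ and $X_{2j+1}=Z_1$ for $j\in\mathbb Z$, with independent unit exponential variables $Z_0,Z_1$. This sequence is stationary and min-id. However, $-\log\pp(X_0>1\mid\cI)$ takes exactly the three values $0,\log2,\infty$, so it is not id.

We show that periodicity is the only obstruction, and that it can always be removed. Let $\cK\supset\cI$ be the Kronecker factor of $\X$, which consists of the events whose $G$-orbit is relatively compact in $L^2$. With no assumption on $G$, we prove the following.
\begin{enumerate}
\item The map $\X\mapsto H^\cK$ is a bijection, in law, between invariant min-id processes and an intrinsically defined class of id processes, the $G$-chronometers (Theorem~\ref{thm:bij}). Drift and L\'evy measure are explicit (Theorem~\ref{thm:levy}).
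\item $\cK$ is the smallest $\sigma$-algebra that contains $\cI$ and has an id conditional hazard. It remains the smallest if one only asks for a convolution square root (Theorem~\ref{thm:min}). In particular, $H^\cI$ is id if and only if $\cK=\cI$.
\end{enumerate}
The first statement is summarized in Figure~\ref{fig}.

\begin{figure}[h]
\[
\begin{array}{ccc}
\boxed{G\text{-invariant min-id process}}&\overset{\text{Thm \ref{thm:bij}}}{\longleftrightarrow}&\boxed{G\text{-chronometer }H^\cK}\\[4pt]
\updownarrow&&\updownarrow\\[4pt]
\boxed{\text{exponent measure }\mu_0+\textstyle\int Q\,\gamma(\dd Q)}&\overset{\text{Thm \ref{thm:levy}}}{\longleftrightarrow}&\boxed{\text{drift from }\mu_0,\text{ L\'evy measure from }\gamma}
\end{array}
\]
\caption{The correspondences for an arbitrary permutation group $G$.}\label{fig}
\end{figure}

Three lines of earlier work are close to ours. Firstly, for exchangeable sequences of random variables, the min-stable case is due to Mai \cite{Mai}, and the binary case also appears in \cite[Theorem 4.5]{FGS}. Br\"uck \cite{B} treats exchangeable sequences of random vectors. He obtains a correspondence between id random exponent measures and a subclass of the exchangeable min-id sequences. Corollary~\ref{cor:vec} describes the whole class, which is strictly larger.

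Secondly, for stationary processes, Kabluchko and Schlather \cite{KS} characterize ergodicity of max-id processes and show that it implies weak mixing. For sum-id processes this implication is known over arbitrary groups \cite{AR}. These results concern the case in which $\cI$ is trivial, whereas our subject is the random part of $H^\cI$. The splitting of an invariant L\'evy or exponent measure into a positive and a null part is standard, see \cite{Roy07,KSt}.

Thirdly, Roy \cite{Roy09} shows that the Poissonian factors of a Poisson suspension are those over which the relatively independent joining is id. Theorem~\ref{thm:levy} is a formula of this Poissonian type for a factor of $\X$, and its proof uses the exponential vectors familiar from that theory. Theorem~\ref{thm:min} needs a different argument, because a convolution root of $H^\cF$ need not be the hazard of any process.

\subsection*{Structure of the manuscript}
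Section~\ref{sec:pre} collects the tools and defines $G$-chronometers. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:ex} applies them to vectors, arrays and stationary sequences, and Section~\ref{sec:con} concludes. The proofs are given in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Except in Section~\ref{sec:gen}, $T$ is a countable set. Throughout, $G$ is an arbitrary group of permutations of $T$. It acts on $\Sp:=(-\infty,\infty]^T$ by $(g\x)_i=x_{g^{-1}i}$. The set $\Th$ of \emph{thresholds} consists of all $\bt\in[-\infty,\infty)^T$ with $t_i=-\infty$ for all but finitely many $i$. Inequalities, minima and the maximum $\vee$ are componentwise. Put
\[
B_\bt:=\{\x\in\Sp\mid x_i\leq t_i\text{ for some }i\},
\qquad\text{so that}\quad gB_\bt=B_{g\bt},\quad B_{\bs\vee\bt}=B_\bs\cup B_\bt .
\]
A probability law $Q$ on $\Sp$ is determined by its \emph{hazard} $h_Q(\bt):=-\log Q(\x>\bt)\in[0,\infty]$. Taking minima of independent processes adds their hazards. We write $\sim$ for equality in law and PRM for Poisson random measure. Sub-$\sigma$-algebras of a probability space are taken to contain all null sets, and Hilbert spaces are real.

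\subsection{Invariant min-id processes}
A process $\X\in\Sp$ is \emph{invariant} if $g\X\sim\X$ for all $g\in G$. It is \emph{min-id} if, for every $n$, it is distributed as the minimum of $n$ i.i.d.\ processes. As in \cite{BMS}, we use the normalization
\begin{equation}
\pp(\X>\bt)>0\quad\text{for all }\bt\in\Th. \tag{$\Diamond$}
\end{equation}
Every invariant min-id or max-id process can be brought into this form by strictly monotone marginal transformations that are constant along the orbits of $G$.

An \emph{exponent measure} is a measure $\mu$ on $\Sp$ with $\mu(\{\binf\})=0$ and $\mu(B_\bt)<\infty$ for all $\bt$. By Vatan's theorem \cite{V}, a process satisfying $(\Diamond)$ is min-id if and only if
\[
\pp(\X>\bt)=e^{-\mu(B_\bt)},\qquad \bt\in\Th,
\]
for an exponent measure $\mu$, which is then unique. Equivalently, $\X\sim\min_k\x_k$, where $\sum_k\delta_{\x_k}$ is a PRM with intensity $\mu$. By uniqueness, $\X$ is invariant if and only if $\mu$ is.

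The indicators $\one_{\{\x>\bt\}}$ span a dense subspace of $L^2(Q)$ for every law $Q$, by the monotone class theorem. Likewise the $\one_{B_\bt}$ span a dense subspace of $L^2(\mu)$, since $\one_{B_\bs}\one_{\{\x>\bt\}}=\one_{B_{\bs\vee\bt}}-\one_{B_\bt}$.

\subsection{Invariant and almost periodic functions}
Let $(U_g)_{g\in G}$ be an orthogonal representation on a Hilbert space. A vector $f$ is \emph{almost periodic} if its orbit $\{U_gf\}$ is relatively compact in norm. We denote by $P_I$ and $P_K$ the orthogonal projections onto the invariant and the almost periodic vectors. The following lemma is classical.

\begin{lem}[Jacobs--de Leeuw--Glicksberg \cite{dLG}, Alaoglu--Birkhoff \cite{AB}]\label{lem:JdLG}
\leavevmode
\begin{enumerate}
\item $P_K$ lies in the weak operator closure of $\{U_g\}$. If the space is separable, then $U_{g_k}\to P_K$ weakly along some sequence $(g_k)$.
\item $P_Kf=0$ if and only if $0$ lies in the weak closure of the orbit of $f$.
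\item $P_If$ is the unique invariant vector in the closed convex hull of the orbit of $f$.
\end{enumerate}
Both projections commute with the $U_g$, and they restrict to the corresponding projections of every closed invariant subspace.
\end{lem}

For an invariant $\sigma$-finite measure $m$ we use the representation $U_gf=f\circ g^{-1}$ on $L^2(m)$. Invariance of sets and functions is meant $m$-almost everywhere. We call $m$ \emph{null} if $P_I=0$, that is, if no invariant set has finite positive measure. An invariant law is \emph{ergodic} if all invariant functions are constant.

\begin{lem}[Kernel of the almost periodic projection]\label{lem:kernel}
Let $m$ be an invariant $\sigma$-finite measure on $\Sp$, and let $E_+$ be the essential union of the invariant sets of finite measure. There is a probability kernel $\x\mapsto Q_{\x}$ from $E_+$ to $\Sp$ such that
\[
P_Kf(\x)=\one_{E_+}(\x)\int f\,\dd Q_{\x}\quad\text{for } f\in L^2(m),
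\qquad \int_{E_+}Q_{\x}\,m(\dd\x)=m|_{E_+}.
\]
If $m$ is a probability measure, then the sets with almost periodic indicator form a $\sigma$-algebra, and $P_K$ is the conditional expectation with respect to it.
\end{lem}

For an invariant process $\X$ with law $m$, we identify $L^2(\sigma(\X))$ with $L^2(m)$. The events with invariant indicator form the $\sigma$-algebra $\cI$. Those with almost periodic indicator form the \emph{Kronecker factor} $\cK$. Thus $P_I=\ee[\,\cdot\mid\cI]$ and $P_K=\ee[\,\cdot\mid\cK]$.

From now on, $E_+$ and $Q_{\x}$ refer to an invariant exponent measure $\mu$. Let $\mu_0:=\mu|_{\Sp\setminus E_+}$, and let $\gamma$ be the image of $\mu|_{E_+}$ under $\x\mapsto Q_{\x}$. Then $\mu_0$ is invariant and null, and
\begin{equation}\label{eq:decomp}
\mu=\mu_0+\int Q\,\gamma(\dd Q).
\end{equation}
The laws $Q$ in \eqref{eq:decomp} need not be invariant. We also need the usual decomposition into invariant laws. Call a pair $(\mu_0,\rho)$ \emph{admissible} if $\mu_0$ is a null invariant exponent measure and $\rho$ is a measure on the ergodic laws $Q\neq\delta_\binf$ with $\int Q(B_\bt)\,\rho(\dd Q)<\infty$ for all $\bt$.

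\begin{prop}[Ergodic decomposition of an exponent measure]\label{prop:erg}
The formula $\mu=\mu_0+\int Q\,\rho(\dd Q)$ is a bijection between admissible pairs and invariant exponent measures. The measure $\mu_0$ is the one in \eqref{eq:decomp}. If $P_K=P_I$ on $L^2(\mu)$, then $\rho=\gamma$.
\end{prop}

\subsection{$G$-chronometers}
A $[0,\infty]$-valued process \emph{has an $n$-th root} if each of its finite-dimensional margins is distributed as a sum of $n$ i.i.d.\ vectors with entries in $[0,\infty]$. It is \emph{id} if it has an $n$-th root for every $n$.

A \emph{hazard field} is a process $H=(h_\Pi(\bt))_{\bt\in\Th}$, where $\Pi$ is a random probability law on $\Sp$. A process $\X$ is \emph{directed by} $H$ if its conditional law given $\Pi$ is $\Pi$. The process $H^\cF$ in \eqref{eq:hazard} is a hazard field, with $\Pi$ the conditional law of $\X$ given $\cF$.

\begin{defn}[$G$-chronometer]
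A hazard field $H$ with $\pp(H(\bt)<\infty)>0$ for all $\bt$ is a \emph{$G$-chronometer} if it has the following properties.
\begin{enumerate}
\item[(C1)] \emph{Divisibility.} For every $n$, $H$ is distributed as a sum of $n$ i.i.d.\ hazard fields.
\item[(C2)] \emph{Almost periodicity.} We have $(H(g\bt))_\bt\sim(H(\bt))_\bt$ for all $g$, and $\{e^{-H(g\bt)}\mid g\in G\}$ is relatively compact in $L^2(\pp)$ for all $\bt$.
\item[(C3)] \emph{Asymptotic additivity.} There is a sequence $(g_k)$ in $G$ such that, for all $\bs,\bt$,
\[
\ee\big[e^{-H(\bs\vee g_k\bt)}-e^{-H(\bs)-H(g_k\bt)}\big]\to0 .
\]
\end{enumerate}
\end{defn}

For the symmetric group on $T=\N$, the field $H(\bt)=\sum_iH_{t_i}$ from \eqref{eq:BMS} satisfies (C2) because $H(g\bt)=H(\bt)$. It satisfies (C3) because it is additive over thresholds with disjoint supports. So (C3) takes the place of conditional independence.

\section{Main results: Linking invariant min-id processes to $G$-chronometers}\label{sec:main}

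\subsection{Invariant min-id processes are in bijection with $G$-chronometers}

\begin{thm}[Characterization of invariant min-id processes]\label{thm:bij}
For a process $\X\in\Sp$, the following are equivalent:
\begin{enumerate}
\item $\X$ is invariant and min-id, and it satisfies $(\Diamond)$.
\item $\X$ is distributed as a process directed by a $G$-chronometer $H$.
\end{enumerate}
A process directed by a $G$-chronometer $H$ satisfies $H^\cK=H$ almost surely. In particular, the laws of $\X$ and $H$ determine each other.
\end{thm}

\begin{thm}[Drift and L\'evy measure]\label{thm:levy}
Let $\mu$ be an invariant exponent measure, let $N=\sum_k\delta_{\x_k}$ be a PRM with intensity $\mu$, and let $\X=\min_k\x_k$. For every $\bt$, almost surely,
\begin{equation}\label{eq:series}
H^\cK(\bt)=\mu_0(B_\bt)+\sum_{k:\,\x_k\in E_+}h_{Q_{\x_k}}(\bt).
\end{equation}
Thus $H^\cK$ is id, its drift is $\bt\mapsto\mu_0(B_\bt)$, and its L\'evy measure is the image of $\gamma$ under $Q\mapsto h_Q$.
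\end{thm}

\subsection{The Kronecker factor is the smallest possible conditioning}

The next theorem assumes neither that $\cF$ is stable under $G$ nor that it is contained in $\sigma(\X)$. The root is not assumed to be a hazard field.

\begin{thm}[Minimality of the Kronecker factor]\label{thm:min}
Let $\X$ be an invariant min-id process satisfying $(\Diamond)$, and let $\cF\supset\cI$ be any sub-$\sigma$-algebra of the underlying probability space. If $H^\cF$ has an $n$-th root for some $n\geq2$, then $\cF\supset\cK$.
\end{thm}

Taking $\cF=\cI$ determines exactly when the conclusion of \cite{BMS} holds with its original conditioning.

\begin{cor}[All roots or none]\label{cor:dich}
Let $\X$ be an invariant min-id process satisfying $(\Diamond)$, with exponent measure $\mu$. The following are equivalent:
\begin{enumerate}
\item $H^\cI$ has an $n$-th root for some $n\geq2$.
\item $H^\cI$ is id.
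\item $\cK=\cI$.
\item Every almost periodic function in $L^2(\mu)$ is invariant.
\end{enumerate}
\end{cor}

Call the action of $G$ on $T$ \emph{aperiodic} if $P_K=P_I$ on $L^2(Q)$ for every invariant law $Q$ on $\Sp$.

\begin{cor}[Actions for which the invariant events suffice]\label{cor:aper}
$H^\cI$ is id for every invariant min-id process satisfying $(\Diamond)$ if and only if the action is aperiodic. In that case, an invariant process satisfying $(\Diamond)$ is min-id if and only if
\begin{equation}\label{eq:aper}
H^\cI\sim\Big(\mu_0(B_\bt)+\sum_kh_{Q_k}(\bt)\Big)_{\bt\in\Th},
\end{equation}
where $(\mu_0,\rho)$ is admissible and $\sum_k\delta_{Q_k}$ is a PRM with intensity $\rho$. The pair is unique, and every admissible pair occurs.
\end{cor}

\begin{rem}[Two extreme cases]
If $\X$ is ergodic, then $H^\cI$ is deterministic and hence id. Corollary~\ref{cor:dich} then says that $\cK$ is trivial, that is, $\X$ is weakly mixing. For $G=\mathbb Z$ this is part of \cite[Theorem 1.2]{KS}. If $G$ is finite, then $\cK=\sigma(\X)$ and $H^\cK$ only takes the values $0$ and $\infty$. Theorem~\ref{thm:min} shows that no less degenerate choice of $\cF\supset\cI$ exists.
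\end{rem}

\subsection{General index sets}\label{sec:gen}
For uncountable $T$, equip $\Sp$ with the product $\sigma$-algebra. The $\sigma$-algebras $\cI$ and $\cK$ are defined as before, and \eqref{eq:hazard} defines $H^\cF(\bt)$ almost surely for each $\bt$. The following statement needs no continuity or separability.

\begin{cor}[Arbitrary index sets]\label{cor:gen}
Let $G$ be any group of permutations of any set $T$, and let $\X$ be an invariant min-id process satisfying $(\Diamond)$. Then $H^\cK$ is id, and every $\cF\supset\cI$ for which $H^\cF$ has a root of some order $n\geq2$ contains $\cK$. In particular, statements 1--3 of Corollary~\ref{cor:dich} remain equivalent.
\end{cor}

\section{Established symmetries in the present framework}\label{sec:ex}

\subsection{Exchangeable arrays}
\begin{lem}[A criterion for aperiodicity]\label{lem:crit}
Suppose that there is a sequence $(g_k)$ in $G$ such that, for all $g\in G$ and $i\in T$, we have $gg_ki=g_ki$ for large $k$. Then the action is aperiodic.
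\end{lem}

Let $J$ be countable, and let the finitely supported permutations of $\N$ act diagonally on the first factor of $T=\N^r\times J$. The lemma applies with $g_k$ exchanging $j$ and $j+k$ for $1\leq j\leq k$. The same choice works for separately exchangeable arrays and for partially exchangeable sequences.

Hence \eqref{eq:aper} characterizes the min-id members of all these classes. For arrays, the ergodic laws are the dissociated ones \cite[Chapter 7]{K}. The drift may now carry dependence, as in $X_{ij}=\min\{Z_i,Z_j\}$ with i.i.d.\ $Z_i$. Finer decompositions of exchangeable $\sigma$-finite measures on discrete arrays are studied in \cite{C}.

\subsection{Exchangeable sequences of random vectors}
For $r=1$ both components of an admissible pair are explicit. In the next statement, thresholds and exponent measures refer to the index set $J$.

\begin{cor}[Exchangeable min-id sequences of vectors]\label{cor:vec}
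Let $J$ be countable, and let $(\X_j)_{j\in\N}$ be an exchangeable sequence in $(-\infty,\infty]^J$ satisfying $(\Diamond)$, with directing random measure $\xi$. The sequence is min-id if and only if
\[
\big(\xi(\x>\bt)\big)_\bt\sim\Big(e^{-\alpha(B_\bt)}\prod_kq_k(\x>\bt)\Big)_\bt .
\]
Here $\alpha$ is an exponent measure, and $\sum_k\delta_{q_k}$ is a PRM on the set of all laws $q\neq\delta_\binf$ whose intensity $\eta$ satisfies $\int q(B_\bt)\,\eta(\dd q)<\infty$ for all $\bt$. The pair $(\alpha,\eta)$ is unique, and every such pair occurs.
\end{cor}

For $|J|=1$ this is the description in \cite{BMS}. The sequences constructed in \cite{B} have $\eta$ concentrated on min-id laws. To leave that class, let $\alpha$ belong to two independent exponential variables, and let $\eta$ be the point mass at the law of $(V,1-V)$ with $V$ uniform on $[0,1]$.

For $|J|=1$, infinite divisibility of the hazard as a process already implies that the sequence is min-id \cite{BMS}. This fails for $|J|=2$, which is why (C1) asks for roots that are hazard fields.

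\begin{ex}[An id hazard whose sequence is not min-id]
Let $L$ be Poisson with mean $1$. Given $L$, let the $\X_j\in\{0,\infty\}^2$ be i.i.d.\ with law $\xi$, where
\[
\xi(x_1>0)=\xi(x_2>0)=\tfrac12\big(\tfrac34\big)^L,\qquad \xi(x_1>0,\,x_2>0)=\tfrac14\big(\tfrac14\big)^L .
\]
These values define a probability law for each $L$. The field $H^\cI$ is an affine function of $L$ with non-negative coefficients, so it is id. If the sequence were min-id, Corollary~\ref{cor:vec} and the uniqueness of L\'evy measures would give a law $q$ under which two events of probability $3/4$ have an intersection of probability $1/4$. This is impossible.
\end{ex}

\subsection{Stationary sequences}
Let $T=\mathbb Z$ and let $G$ be generated by the shift $\theta$. For $\bt\in\Th$ put
\[
\tau_\bt(j):=\log\pp(\X>\bt\vee\theta^j\bt)-2\log\pp(\X>\bt)=\mu(B_\bt\cap B_{\theta^j\bt}).
\]
For thresholds at a single site this is the dependence function of \cite{KS}, whose Ces\`aro means tend to zero exactly in the ergodic case. Infinite divisibility of $H^\cI$ is governed instead by the Ces\`aro variance.

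\begin{cor}[Stationary min-id sequences]\label{cor:stat}
For a stationary min-id sequence satisfying $(\Diamond)$, the field $H^\cI$ is id if and only if
\begin{equation}\label{eq:wiener}
\lim_{k\to\infty}\frac1k\sum_{j=1}^k\tau_\bt(j)^2=\Big(\lim_{k\to\infty}\frac1k\sum_{j=1}^k\tau_\bt(j)\Big)^2\quad\text{for all }\bt\in\Th .
\end{equation}
In that case, the empirical survival function of $X_1,\ldots,X_k$ converges almost surely at each $u\in\mathbb R$ to $e^{-H_u}$, where $(H_u)_{u\in\mathbb R}$ is an extended chronometer.
\end{cor}

\begin{ex}[Common and individual frequencies]
Let $(\Gamma_k,V_k)$ be the atoms of a unit-rate PRM on $(0,\infty)\times[0,1)$. Consider the min-stable sequence
\[
X_j=\min_k\frac{\Gamma_k}{1+\cos2\pi(V_k+j\omega_k)} .
\]
Suppose first that all $\omega_k$ equal one irrational number $\omega$. The threshold $1$ at site $0$ gives $\tau_\bt(j)=1-\frac2\pi|\sin\pi j\omega|$. So \eqref{eq:wiener} fails, and $H^\cI$ has no root of any order $n\geq2$.

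Suppose instead that the $\omega_k$ are independent uniform marks in $[0,1)$. With $F(v,\omega)=\max_it_i^+(1+\cos2\pi(v+i\omega))$, we get
\[
\tau_\bt(j)=\int_0^1\!\!\int_0^1\min\{F(v,\omega),F(v+j\omega,\omega)\}\,\dd v\,\dd\omega .
\]
This converges as $j\to\infty$, since $(\omega,j\omega\bmod1)$ converges in law to the uniform distribution on the square. So $H^\cI$ is id.
\end{ex}

\section{Conclusion}\label{sec:con}
The correspondence between min-id processes and id hazards extends from exchangeable sequences to every permutation symmetry. In general one has to condition on the Kronecker factor, and no smaller $\sigma$-algebra containing the invariant events yields even a square root. For exchangeable vectors and arrays, the Kronecker factor consists of the invariant events only.

Our necessity statements concern the field indexed by all thresholds. We have not characterized the stationary sequences for which only the one-site process $u\mapsto-\log\pp(X_0>u\mid\cI)$ is id. For that property, \eqref{eq:wiener} is a sufficient condition.

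\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:JdLG}}
Part 3 is the mean ergodic theorem of \cite{AB}. We recall a short argument for the rest.

The weak operator closure $\Sigma$ of $\{U_g\}$ is a compact set of contractions that is closed under products and adjoints. For $A\in\Sigma$, the powers of $A^*A$ converge strongly to the orthogonal projection onto $\{f\mid\|Af\|=\|f\|\}$, so this projection lies in $\Sigma$. Taking for $A$ a product of two orthogonal projections shows that the orthogonal projections in $\Sigma$ are directed downwards. Their infimum $P$ is their strong limit and therefore lies in $\Sigma$. By minimality, every $A\in\Sigma$ is isometric on the range of $P$.

For $f$ in this range, $\Sigma f$ is a weakly compact subset of a sphere. The weak and norm topologies agree on a sphere, so $f$ is almost periodic. Conversely, if $f$ is almost periodic, then the weak closure of its orbit equals the norm closure. Hence $\|Pf\|=\|f\|$ and $Pf=f$. Thus $P=P_K$. In the separable case $\Sigma$ is metrizable, which completes part 1.

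Both projections commute with the $U_g$, since their ranges are invariant subspaces. If $0$ lies in the weak closure of the orbit of $f$, then it also lies in that of the orbit of $P_Kf$. The latter closure is contained in the sphere of radius $\|P_Kf\|$, so $P_Kf=0$. The converse in part 2 follows from part 1. Finally, parts 1 and 3 show that both projections map each closed invariant subspace into itself. \qed

\subsection{Proof of Lemma \ref{lem:kernel}}
Let $L$ be the range of $P_K$. If $\phi$ is Lipschitz with $\phi(0)=0$, then $f\mapsto\phi\circ f$ is continuous on $L^2(m)$ and commutes with the $U_g$. Hence it preserves $L$. It follows that $\mathcal R:=\{A\mid\one_A\in L\}$ is closed under differences and under countable unions of finite total measure. For $f\in L$ and $c>0$ we also have
\[
\one_{\{f>c\}}=\lim_k\min\{1,k(f-c)^+\}\in L .
\]
So the indicators of sets in $\mathcal R$ span a dense subspace of $L$. This proves the last claim of the lemma, on any probability space.

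By $\sigma$-finiteness, there are disjoint $A_1,A_2,\ldots\in\mathcal R$ whose union contains every member of $\mathcal R$ up to a null set. The members of $\mathcal R$ inside $A_k$ form a $\sigma$-algebra $\mathcal R_k$ on $A_k$, and $L=\bigoplus_kL^2(A_k,\mathcal R_k,m)$. On each $A_k$ of positive measure, let $Q_{\x}$ be the regular conditional distribution of $m(\cdot\mid A_k)$ given $\mathcal R_k$. This gives both formulas with $\bigcup_kA_k$ in place of $E_+$.

Clearly $E_+\subset\bigcup_kA_k$ up to a null set. Suppose that $f:=\one_{A_k\setminus E_+}\neq0$ for some $k$. Then $f\in L$. Also $P_If=0$, since invariant functions in $L^2(m)$ vanish outside $E_+$. Partition the orbit of $f$ into finitely many sets, say $l$, of diameter at most $\|f\|/2$. Any convex combination of orbit points gives weight at least $1/l$ to one of these sets. As all terms are non-negative, its norm is at least $\|f\|/(2l)$. This contradicts Lemma~\ref{lem:JdLG}(3). \qed

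\subsection{Proof of Proposition \ref{prop:erg}}
Since $T$ is countable, $G$ has a countable subgroup $G_0$ such that each $g\in G$ agrees on any given finite set with some element of $G_0$. A law or exponent measure that is $G_0$-invariant is then $G$-invariant. On its $L^2$-space, every $U_g$ is a strong limit of operators from $G_0$, as one checks on indicators. So we may assume that $G$ is countable.

We use the ergodic decomposition theorem \cite[Theorem 4.2]{Var}. It provides an invariant Borel map $\x\mapsto\beta_{\x}$ from $\Sp$ to the ergodic laws with two properties: $Q(\beta=Q)=1$ for every ergodic $Q$, and $m=\int\beta_{\x}\,m(\dd\x)$ for every finite invariant measure $m$.

Let $\mu$ be an invariant exponent measure. For each invariant set $A$ of finite measure, we have $\mu|_A=\int_A\beta_{\x}\,\mu(\dd\x)$. Hence $\mu|_{\Sp\setminus E_+}$ and the image $\rho$ of $\mu|_{E_+}$ under $\beta$ form an admissible pair representing $\mu$. The same identity shows that $P_I\one_{B_\bt}(\x)=\one_{E_+}(\x)\beta_{\x}(B_\bt)$. If $P_I=P_K$, then $Q_{\x}=\beta_{\x}$ almost everywhere on $E_+$, and so $\rho=\gamma$.

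Conversely, let $(\mu_0,\rho)$ be admissible. An ergodic law $Q\neq\delta_\binf$ does not charge the fixed point $\binf$. So $\mu_1:=\int Q\,\rho(\dd Q)$ is an invariant exponent measure, and its image under $\beta$ is $\rho$. The invariant sets $A=\{\x\mid\beta_{\x}(B_\bt)>\varepsilon\}$ have finite $\mu_1$-measure, and countably many of them carry $\mu_1$. The density of the $\mu_0$-absolutely continuous part of $\mu_1|_A$ is an invariant function in $L^1(\mu_0)$. It vanishes because $\mu_0$ is null. Thus $\mu_0\perp\mu_1$, and for $\mu=\mu_0+\mu_1$ we obtain $\mu|_{E_+}=\mu_1$. Therefore $\mu$ determines the pair. \qed

\subsection{Proof of Theorem \ref{thm:levy}}
For $\mu$-integrable $u:\Sp\to[0,1]$, put $\cE(u):=\prod_k(1-u(\x_k))$ and $\mu(u):=\int u\,\dd\mu$. The Laplace functional of $N$ gives
\begin{equation}\label{eq:exp}
\ee[\cE(u)]=e^{-\mu(u)},\qquad\ee[\cE(u)\cE(u')]=e^{-\mu(u)-\mu(u')+\mu(uu')}.
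\end{equation}
The variables $\cE(u)$ form a multiplicative class that contains $1$ and generates $\sigma(N)$. Hence they span a dense subspace of $L^2(\sigma(N))$. Moreover, $\one_{\{\X>\bt\}}=\cE(\one_{B_\bt})$.

Let $v_\bt:=P_K\one_{B_\bt}$ in $L^2(\mu)$. By Lemma~\ref{lem:kernel},
\[
v_\bt(\x)=\one_{E_+}(\x)Q_{\x}(B_\bt),\qquad\mu(v_\bt)=\mu(B_\bt)-\mu_0(B_\bt).
\]
Apply Lemma~\ref{lem:JdLG} to $L^2(\mu)\oplus L^2(\sigma(\X))$. It yields one sequence $(g_k)$ along which
\[
\one_{B_{g_k\bt}}\to v_\bt\ \text{ weakly in }L^2(\mu),\qquad
\one_{\{\X>g_k\bt\}}\to e^{-H^\cK(\bt)}\ \text{ weakly in }L^2(\pp).
\]
By \eqref{eq:exp} and the invariance of $\mu$,
\[
\ee\big[e^{-H^\cK(\bt)}\cE(u)\big]
=\lim_k\exp\big(-\mu(B_\bt)-\mu(u)+\mu(\one_{B_{g_k\bt}}u)\big)
=e^{-\mu_0(B_\bt)}\,\ee[\cE(v_\bt)\cE(u)] .
\]
Since $u$ is arbitrary,
\begin{equation}\label{eq:SK}
e^{-H^\cK(\bt)}=e^{-\mu_0(B_\bt)}\,\cE(v_\bt).
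\end{equation}
This is \eqref{eq:series}. The laws $Q_{\x_k}$ with $\x_k\in E_+$ are the atoms of a PRM with intensity $\gamma$, which gives the remaining claims. \qed

\subsection{Proof of Theorem \ref{thm:bij}}
``$1\Rightarrow2$''. The process $\X$ is directed by $H:=H^\cK$, and $(\Diamond)$ gives $\pp(H(\bt)<\infty)>0$. By Theorem~\ref{thm:levy}, $H$ is distributed as the sum of $n$ independent copies of
\[
\bt\mapsto\tfrac1n\mu_0(B_\bt)+\sum_kh_{Q_k}(\bt),
\]
where $\sum_k\delta_{Q_k}$ is a PRM with intensity $\gamma/n$. To see that this is a hazard field, draw conditionally independent processes with laws $Q_k$, together with an independent min-id process with exponent measure $\mu_0/n$. Since $\int Q(B_\bt)\,\gamma(\dd Q)<\infty$, only finitely many of them fall into each $B_\bt$, so their minimum lies in $\Sp$. The displayed field is its conditional hazard given the PRM. This proves (C1).

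Write $f_\bt:=\one_{\{\X>\bt\}}$. Then $e^{-H(g\bt)}=U_gP_Kf_\bt$, which gives (C2). Choose $(g_k)$ with $U_{g_k}\to P_K$ weakly. The expectation in (C3) equals
\[
\langle f_\bs,U_{g_k}f_\bt\rangle-\langle P_Kf_\bs,U_{g_k}P_Kf_\bt\rangle,
\]
and both terms converge to $\langle P_Kf_\bs,P_Kf_\bt\rangle$.

``$2\Rightarrow1$''. Let $\X$ be directed by the $G$-chronometer $H=h_\Pi$. Then $\pp(\X>\bt)=\ee[e^{-H(\bt)}]>0$. By (C1), this is the $n$-th power of the survival function of a process in $\Sp$, for every $n$. So $\X$ is min-id. By (C2), the law of the pair $(\Pi,\X)$ is invariant under the diagonal action of $G$. In particular, $\X$ is invariant.

It remains to identify $H$. In the $L^2$-space of the pair, write $f_\bt=e^{-H(\bt)}+Z_\bt$. The first summand is almost periodic by (C2). We have $U_gZ_\bt=Z_{g\bt}$ and
\[
\langle Z_\bs,Z_\bt\rangle=\ee\big[e^{-H(\bs\vee\bt)}-e^{-H(\bs)-H(\bt)}\big].
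\]
So (C3) says that $U_{g_k}Z_\bt\to0$ weakly in the closed span of the $Z_\bs$, and hence in the whole space. Lemma~\ref{lem:JdLG}(2) gives $P_Kf_\bt=e^{-H(\bt)}$. Since $P_K$ restricts to $\ee[\,\cdot\mid\cK]$ on the invariant subspace $L^2(\sigma(\X))$, we conclude that $H=H^\cK$. \qed

\subsection{Proof of Theorem \ref{thm:min}}
Fix $\bt\in\Th$ and put
\[
b:=\mu_0(B_\bt),\qquad Y:=e^{b-H^\cK(\bt)},\qquad Y_g:=U_gY=e^{b-H^\cK(g\bt)}.
\]
By \eqref{eq:SK}, $0\leq Y_g\leq1$. We show that $Y$ is $\cF$-measurable. This suffices, because the variables $e^{-H^\cK(\bt)}$, $\bt\in\Th$, span a dense subspace of $L^2(\cK)$. Define the conditional moments
\[
R_g:=\ee[Y_g\mid\cF],\qquad R_{g,g'}:=\ee[Y_gY_{g'}\mid\cF].
\]

\medskip\noindent\emph{Step 1: The essential supremum of $\ee[Y\mid\cI]$ is $1$.}
This claim depends only on the law of $\X$, so in this step we may use the PRM of Theorem~\ref{thm:levy}. Then $Y_g=\cE(U_gv_\bt)$. Let $A\subset E_+$ be invariant with $\mu(A)<\infty$. The event $\{N(A)=0\}$ has positive probability, and
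\[
\ee[Y_g\mid N(A)=0]=\exp\Big(-\int_{E_+\setminus A}v_\bt\,\dd\mu\Big)\quad\text{for all }g .
\]
By Lemma~\ref{lem:JdLG}(3), the same formula holds with $\ee[Y\mid\cI]$ in place of $Y_g$. The right-hand side tends to $1$ as $A\uparrow E_+$, which proves the claim.

\medskip\noindent\emph{Step 2: The conditional moments have a multiplicative root.}
Let $\Th_0$ be the countable set of finite maxima of the thresholds $g\bt$. Consider the random element $S:=(e^{-H^\cF(\bs)})_{\bs\in\Th_0}$ of the compact space $[0,1]^{\Th_0}$. For a finite subset of $\Th_0$, consider the laws $\lambda$ on $[0,1]^{\Th_0}$ such that the coordinatewise product of $n$ independent samples from $\lambda$ agrees in law with $S$ on that subset. These laws form a closed set, which is non-empty by assumption. By compactness, there are i.i.d.\ elements $S^1,\ldots,S^n$, with law $\lambda$ say, such that $S\sim S^1\cdots S^n$.

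Let $\mathcal W$ be the weak closure of $\{\one_{\{\X>\bs\}}\mid\bs\in\Th_0\}$ in the separable space $L^2(\sigma(\X))$. These indicators are closed under products, and multiplication by a fixed bounded variable is weakly continuous. Hence $\mathcal W$ is closed under products. By Lemma~\ref{lem:JdLG}(1), it contains $W_g:=e^{-b}Y_g$, and therefore also $W_gW_{g'}$.

For $W\in\mathcal W$, choose $\bs_k\in\Th_0$ with $\one_{\{\X>\bs_k\}}\to W$ weakly. After passing to a subsequence, the coordinate maps $y\mapsto y(\bs_k)$ converge weakly to a $[0,1]$-valued function $\phi_W$ in $L^2(\lambda)$, and to a function $\psi_W$ in the $L^2$-space of the law of $S$. Since $S(\bs_k)=\pp(\X>\bs_k\mid\cF)$, we obtain $\ee[W\mid\cF]=\psi_W(S)$. The products $\prod_lS^l(\bs_k)$ converge weakly to $\psi_W(S^1\cdots S^n)$. Testing against product functions shows that they also converge weakly to $\prod_l\phi_W(S^l)$. Consequently,
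\[
\big(\ee[W\mid\cF]\big)_{W\in\mathcal W}\sim\Big(\prod_{l=1}^n\phi_W(S^l)\Big)_{W\in\mathcal W}.
\]
Put $r_g:=e^{b/n}\phi_{W_g}(S^1)$ and $r_{g,g'}:=e^{2b/n}\phi_{W_gW_{g'}}(S^1)$. Then the family $R=(R_g,R_{g,g'})$ is distributed as the coordinatewise product of $n$ independent copies of $r=(r_g,r_{g,g'})$. Since $r\geq0$ and $R\leq1$, we have $r\leq1$ almost surely.

\medskip\noindent\emph{Step 3: The root inherits positive definiteness.}
Restrict $g$ and $g'$ to a finite set $F\subset G$, and let $\Delta:=\sum_{g\in F}(1-R_g)$. Since $1-Y_gY_{g'}\leq(1-Y_g)+(1-Y_{g'})$, every coordinate of $R$ is at least $1-2\Delta$. As $\cI\subset\cF$,
\[
\ee[\Delta\mid\cI]=|F|\,\big(1-\ee[Y\mid\cI]\big).
\]
By Step 1, the essential infimum of $\Delta$ is $0$. So the all-ones vector $\one$ lies in the support of $R$. Each factor of a product of numbers in $[0,1]$ is at least the product, so $\one$ also lies in the support of $r$. Therefore every point $y$ in the support of $r$ satisfies $y=y\cdot\one\cdots\one\in\operatorname{supp}R$.

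The conditional covariance matrix $(R_{g,g'}-R_gR_{g'})_{g,g'\in F}$ is almost surely positive semidefinite. This is a closed condition on $R$, so $(r_{g,g'}-r_gr_{g'})_{g,g'\in F}$ is almost surely positive semidefinite as well. Define two kernels on $G\times G$ by
\begin{align*}
M(g,g')&:=\ee[r_gr_{g'}]=\ee[R_gR_{g'}]^{1/n},\\
D(g,g')&:=\ee[r_{g,g'}-r_gr_{g'}]=\ee[Y_gY_{g'}]^{1/n}-\ee[R_gR_{g'}]^{1/n}.
\end{align*}
We have shown that $D$ is positive semidefinite. So is the covariance kernel $M-a^2$, where $a:=\ee[r_g]=\ee[Y]^{1/n}>0$ does not depend on $g$. Take products and powers of kernels pointwise, and write $\succeq$ for the positive semidefinite order. The Schur product theorem gives
\[
\ee\big[(Y_g-R_g)(Y_{g'}-R_{g'})\big]=(M+D)^n-M^n=\sum_{k=1}^n\binom nkM^{n-k}D^k\succeq a^{2n-4}D^2 .
\]
This is where $n\geq2$ is used.

For a finitely supported probability $p$ on $G$, let $Y_p:=\sum_gp(g)Y_g$. Since $\ee[Y\mid\cI]$ is $\cF$-measurable, we obtain
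\begin{equation}\label{eq:key}
a^{2n-4}\sum_{g,g'}p(g)p(g')D(g,g')^2\leq\big\|Y_p-\ee[Y_p\mid\cF]\big\|^2\leq\big\|Y_p-\ee[Y\mid\cI]\big\|^2 .
\end{equation}

\medskip\noindent\emph{Step 4: Compactness of the orbit.}
Suppose that $Y$ is not $\cF$-measurable. Then
\[
2\delta:=\|Y\|^{2/n}-\|\ee[Y\mid\cF]\|^{2/n}>0 .
\]
The formula for $D(g,g')$ is a continuous function of $(Y_g,Y_{g'})\in L^2\times L^2$, with value $2\delta$ at $(Y,Y)$. Hence there is $\varepsilon>0$ such that $D\geq\delta$ on $O\times O$, where $O:=\{g\mid\|Y_g-Y\|<\varepsilon\}$. Since $Y$ is almost periodic, $G$ is covered by finitely many translates $g_1O,\ldots,g_lO$.

Given $p$, choose $j$ with $p(g_jO)\geq1/l$, and put $p'(g):=p(g_jg)$. Then $p'(O)\geq1/l$ and $Y_{p'}=U_{g_j}^{-1}Y_p$. Applying \eqref{eq:key} to $p'$ gives
\[
\big\|Y_p-\ee[Y\mid\cI]\big\|^2=\big\|Y_{p'}-\ee[Y\mid\cI]\big\|^2\geq a^{2n-4}\delta^2/l^2 .
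\]
This holds for every $p$, which contradicts Lemma~\ref{lem:JdLG}(3). \qed

\subsection{Proof of Corollary \ref{cor:dich}}
Theorem~\ref{thm:levy} gives $3\Rightarrow2$, the implication $2\Rightarrow1$ is trivial, and Theorem~\ref{thm:min} gives $1\Rightarrow3$. By \eqref{eq:SK}, statement 3 means that $\cE(U_gv_\bt)=\cE(v_\bt)$ almost surely for all $g$ and $\bt$. By \eqref{eq:exp},
\[
\big\|\cE(U_gv_\bt)-\cE(v_\bt)\big\|^2=2e^{-2\mu(v_\bt)}\big(e^{\|v_\bt\|^2}-e^{\langle v_\bt,U_gv_\bt\rangle}\big).
\]
This vanishes exactly when $U_gv_\bt=v_\bt$. The $v_\bt$ span a dense subspace of the almost periodic functions in $L^2(\mu)$, so $3\Leftrightarrow4$. \qed

\subsection{Proof of Corollary \ref{cor:aper}}
If the action is aperiodic, then $\cK=\cI$ for every invariant process. So $H^\cI$ is id in the min-id case. Conversely, assume that $H^\cI$ is always id, and let $Q$ be an invariant law. Its restriction $\mu$ to $\Sp\setminus\{\binf\}$ is an invariant exponent measure. By Corollary~\ref{cor:dich}, $P_K=P_I$ on $L^2(\mu)$. The same then holds on $L^2(Q)$, since $\binf$ is a fixed point.

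Now let the action be aperiodic. For an invariant min-id process, Corollary~\ref{cor:dich} and Proposition~\ref{prop:erg} give $\gamma=\rho$, so \eqref{eq:aper} follows from Theorem~\ref{thm:levy}. Conversely, \eqref{eq:aper} implies that $\pp(\X>\bt)=e^{-\mu(B_\bt)}$ with $\mu=\mu_0+\int Q\,\rho(\dd Q)$. So $\X$ is min-id. The last claim follows from the bijection in Proposition~\ref{prop:erg}. \qed

\subsection{Proof of Corollary \ref{cor:gen}}
If $0$ lies in the weak closure of a bounded subset of a Hilbert space, then it is the weak limit of a sequence from that set: choose $f_k$ recursively with $|\langle f_k,f_j\rangle|<1/k$ for all $j<k$. Hence Lemma~\ref{lem:JdLG} provides, for each $f\in L^2(\sigma(\X))$, a countable set $G_f\subset G$ with two properties. First, $P_If$ lies in the closed convex hull of $\{U_gf\mid g\in G_f\}$. Second, $0$ lies in the weak closure of $\{U_g(f-P_Kf)\mid g\in G_f\}$. By the same lemma, $P_If$ and $P_Kf$ do not change if $G$ is replaced by any subgroup containing $G_f$.

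Given a finite set $T_0\subset T$, define countable groups $G_k$ and countable sets $T_k$ recursively. Let $G_k$ be generated by the earlier groups and by the sets $G_f$, where $f$ runs through a countable dense subset of $L^2(\sigma(X_i,\,i\in T_k))$. Put $T_{k+1}:=G_kT_k$. Then $G':=\bigcup_kG_k$ permutes $T':=\bigcup_kT_k$. The projections for $G$ and $G'$ agree on a dense subset of $L^2(\sigma(X_i,\,i\in T'))$, and hence on all of it.

Let $\cI'$ and $\cK'$ belong to the $G'$-invariant process $(X_i)_{i\in T'}$. Then $\cI'\subset\cI$, and $H^{\cK'}(\bt)=H^\cK(\bt)$ for thresholds supported in $T'$. By Theorem~\ref{thm:levy}, these variables form an id process. Under the hypothesis on $\cF$, Theorem~\ref{thm:min} shows that they are $\cF$-measurable. Since $T_0$ was arbitrary, both claims follow. \qed

\subsection{Proof of Lemma \ref{lem:crit}}
Let $Q$ be an invariant law. For $f=\one_{\{\x>\bt\}}$ and $g\in G$, we have $U_gU_{g_k}f=U_{g_k}f$ for large $k$. By density, $\|U_gU_{g_k}f-U_{g_k}f\|\to0$ for all $f\in L^2(Q)$. If $f$ is almost periodic, then a subsequence of $U_{g_k}f$ converges in norm, and its limit $f'$ is invariant. Along this subsequence, $\|f-f'\|=\|U_{g_k}f-f'\|\to0$. So $f$ is invariant. \qed

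\subsection{Proof of Corollary \ref{cor:vec}}
The action on $T=\N\times J$ is aperiodic by Lemma~\ref{lem:crit}. By de Finetti's theorem, the ergodic laws are the products $q^{\otimes\N}$, and the conditional law given $\cI$ is $\xi^{\otimes\N}$. In view of Corollary~\ref{cor:aper}, it remains to identify the null exponent measures.

Let $\mu_0$ be null. Fix a threshold on $J$, and let $C_j$ be the set of sequences whose $j$-th term fails to exceed it. By exchangeability, $\mu_0(C_j\cap C_{j'})\geq\mu_0(C_1\cap C_2)$ for all $j,j'$. Lemma~\ref{lem:JdLG}(3) gives
\[
0=\|P_I\one_{C_1}\|^2\geq\mu_0(C_1\cap C_2).
\]
So $\mu_0$ is carried by the sequences with exactly one term different from $\binf$. By exchangeability, it consists of one copy of the same exponent measure $\alpha$ in each position. Conversely, every measure of this form is null, since an invariant set has equal mass in each of the infinitely many positions. Its drift at the threshold $(\bt_j)_{j\in\N}$ is $\sum_j\alpha(B_{\bt_j})$. So \eqref{eq:aper} is equivalent to the stated formula. \qed

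\subsection{Proof of Corollary \ref{cor:stat}}
The numbers $\tau_\bt(j)=\langle\one_{B_\bt},U_\theta^j\one_{B_\bt}\rangle$ are the Fourier coefficients of the spectral measure $\sigma_\bt$ of $\one_{B_\bt}\in L^2(\mu)$. By Wiener's lemma, the left side of \eqref{eq:wiener} is the sum of the squared atoms of $\sigma_\bt$. The right side is the square of the atom at frequency zero. The pure point part of $\sigma_\bt$ is the spectral measure of $P_K\one_{B_\bt}$. Hence \eqref{eq:wiener} says that every $P_K\one_{B_\bt}$ is invariant, which is statement 4 of Corollary~\ref{cor:dich}.

By Birkhoff's theorem, the empirical survival function converges to $\pp(X_0>u\mid\cI)$. The process $H_u:=-\log\pp(X_0>u\mid\cI)$ is non-negative, non-decreasing and c\`adl\`ag. It is id as a margin of $H^\cI$. \qed

\end{document}
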